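# A short proof of the Borenstein–Croot theorem, with polynomial bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borenstein and Croot proved that if a dense set of $k$-tuples from $A$ has few sums, then a large subset of $A$ has small iterated sumsets. We give a short, self-contained proof using only averaging and Jensen's inequality. It needs no iteration, no Balog–Szemerédi–Gowers theorem and no Plünnecke–Ruzsa inequality. It also shows that $k$ can be taken polynomial in $1/\varepsilon$.

## 1. Introduction

Throughout, $A$ is a set of $n$ elements of an abelian group $G$, and $\ell A=A+\dots+A$ is its $\ell$-fold sumset. For $S\subseteq A^k$, write
$$\Sigma(S)=\{a_1+\dots+a_k:(a_1,\dots,a_k)\in S\}.$$

**Theorem 1.** *Let $0<\varepsilon<1/2$ and $c>1$. Put*
$$L=\lceil 3/\varepsilon\rceil,\qquad m=12L^3,\qquad \delta=1/m .$$
*Suppose that $k>Lm$, that $n\ge 4^m$, and that $S\subseteq A^k$ satisfies*
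$$|S|\ge n^{k-\delta}\qquad\text{and}\qquad |\Sigma(S)|<n^c .$$
*Then there is $A'\subseteq A$ with $|A'|\ge n^{1-\varepsilon}$ such that*
$$|\ell A'|\le |A'|^{c(1+\varepsilon\ell)}\qquad\text{for every }\ell\ge1 .$$

This is the main theorem of Borenstein and Croot [1, Theorem 4], with explicit parameters. They state it for some $\delta=\delta(\varepsilon,c)>0$ and all sufficiently large $k$ and $n$.

### Previous work

The proof in [1] repeatedly refines $S$ and halves $k$, until several sets of partial sums have nearly the same size. It then applies the Balog–Szemerédi–Gowers (BSG) theorem to obtain a set of small doubling, and finishes with the Plünnecke–Ruzsa inequality.

The simplest earlier route we know is through a result of Mudgal [7, Proposition 2.3], stated there for sets of reals. Let $E_s(A)$ count the solutions of $a_1+\dots+a_s=a_{s+1}+\dots+a_{2s}$ in $A$. Suppose that $s\ge4$ is even, $\nu\ge1$, $\eta>0$ and $E_s(A)\ge n^{2s-\nu}$. Then either $E_{s/2}(A)>n^{s-\nu+\eta}$, or there is $A'\subseteq A$ with
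$$|A'|\gg n^{1-82\eta}\qquad\text{and}\qquad |iA'-jA'|\ll_{i,j}n^{\nu+240(i+j)\eta}\quad\text{for all }i,j\ge0.$$
One reaches the Borenstein–Croot conclusion by applying Cauchy–Schwarz and iterating this dichotomy. The proof of the dichotomy again uses both BSG and Plünnecke–Ruzsa.

Because of the repeated halving, both arguments take $k$ exponential in $1/\varepsilon$ for fixed $c$. Similarly, in Mudgal's quantitative form of the theorem, recorded in [6, Remark 2], the exponent of the loss in $|A'|$ decays like $1/\log k$.

Related theorems with different conclusions are due to Sudakov, Szemerédi and Vu [8], Lee [6], and Fischer, Jin and Xu [2].

### What is new

The proof below works at a single scale and never constructs a set of small doubling. This removes the iteration, BSG and Plünnecke–Ruzsa altogether: neither theorem is quoted or reproved, and no other result of additive combinatorics is used.

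The proof gives $1/\delta=O(\varepsilon^{-3})$ and needs only $O(\varepsilon^{-4})$ summands, both independently of $c$. To our knowledge, these polynomial bounds are also new.

The idea is to split the summands into $L$ long blocks and one spare summand. As the total is concentrated on a small set, the spare summand can usually be added to any block without making that block's sum much less likely. Any $L$ elements with this property can be added simultaneously, one to each block, and this controls their sum.

Step 3 below is standard dependent random choice, in the form of [3, Lemma 2.1]; Gowers [4] brought this method to BSG. Step 2 is a weighted relative of the representation counting in [6, 8]. Step 1 is motivated by the principle, familiar from the entropy of random walks [5], that one more summand changes a long sum very little.

## 2. Bounding one sumset

**Proposition 2.** *Let $L,m,t$ be positive integers, let $k>Lm$, and let $T\subseteq G$ be finite. Suppose that the sum of $k$ independent uniform elements of $A$ lies in $T$ with probability at least $\alpha>0$. Put*
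$$K=4^L\,(|T|/\alpha)^{2L/m}.$$
*Then there is $A'\subseteq A$ with*
$$|A'|\ge(\alpha/2)^t\,n-1\qquad\text{and}\qquad |LA'-A'|\le K^L\,n^{(L+1)/t}\,|T| .$$

*Proof.* By fixing the most favourable values of $k-Lm-1$ summands and translating $T$, we may assume that $k=Lm+1$. Call one summand $X$. Split the others into $L$ blocks of size $m$, with sums $Y_1,\dots,Y_L$. The event
$$F=\{X+Y_1+\dots+Y_L\in T\}$$
has probability at least $\alpha$.

Let $p(y)=\mathbb P(Y_1=y)$ and $q(z)=\mathbb P(Y_1+X=z)$. Define a random subset of $A$, depending only on $Y_1,\dots,Y_L$, by
$$N=\Big\{a\in A:\ a+Y_1+\dots+Y_L\in T\ \text{ and }\ p(Y_i)\le K\,q(Y_i+a)\text{ for all }i\Big\}.$$

**Step 1: $\mathbb E|N|\ge\alpha n/2$.**

Call $a\in A$ *heavy for* $z\in G$ if $p(z-a)>Kq(z)$. Since $q(z)$ is the average of $p(z-a)$ over $a\in A$, at most $n/K$ elements are heavy for any given $z$.

Consider the $m+1$ summands of $Z=Y_1+X$, and let $H_z$ be the number of them that are heavy for $z$. For each fixed $z$, independence gives
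$$\mathbb E\,K^{H_z}\le\big(1+K\cdot\tfrac1K\big)^{m+1}=2^{m+1}.$$
These summands are independent of $Y_2,\dots,Y_L$. Once $Y_2,\dots,Y_L$ are fixed, the event $F$ confines $Z$ to a fixed set of $|T|$ values. Summing the last bound over those values gives
$$\mathbb E\big[1_F\,K^{H_Z}\big]\le2^{m+1}|T|.$$

Let $\theta=\mathbb P(X\text{ is heavy for }Z\mid F)$. Permuting the summands of $Z$ changes neither $Z$ nor $F$, so $\mathbb E[H_Z\mid F]=(m+1)\theta$. By Jensen's inequality,
$$K^{(m+1)\theta}\le\mathbb E\big[K^{H_Z}\mid F\big]\le2^{m+1}|T|/\alpha .$$
Hence $K^\theta\le2(|T|/\alpha)^{1/m}=K^{1/(2L)}$, and so $\theta\le1/(2L)$.

Thus, given $F$, the inequality $p(Y_1)\le Kq(Y_1+X)$ fails with probability at most $1/(2L)$. The same holds for every block, so the union bound gives $\mathbb P(X\in N\mid F)\ge1/2$. Since $X$ is uniform and independent of $N$,
$$\mathbb E|N|=n\,\mathbb P(X\in N)\ge\alpha n/2 .$$

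**Step 2: add one element to each block.**

Let $Z_1,\dots,Z_L$ be independent with distribution $q$, and put
$$w(x)=K^L\,\mathbb P(Z_1+\dots+Z_L\in T+x),\qquad\text{so that}\qquad\sum_{x\in G}w(x)=K^L|T| .$$
We claim that for all $a_0,\dots,a_L\in A$, not necessarily distinct,
$$\mathbb P(a_0,\dots,a_L\in N)\le w(a_1+\dots+a_L-a_0).\tag{1}$$

Let $(y_1,\dots,y_L)$ be a value of $(Y_1,\dots,Y_L)$ for which $a_0,\dots,a_L\in N$, and set $z_i=y_i+a_i$. Since $a_0\in N$,
$$z_1+\dots+z_L\in T+(a_1+\dots+a_L-a_0).$$
Since $a_1,\dots,a_L\in N$,
$$p(y_1)\cdots p(y_L)\le K^L\,q(z_1)\cdots q(z_L).$$
The map $(y_i)\mapsto(z_i)$ is injective, so summing over all such $(y_i)$ proves (1).

**Step 3: dependent random choice.**

Let $D=\{x\in G:w(x)\ge n^{-(L+1)/t}\}$. Then
$$|D|\le K^Ln^{(L+1)/t}|T|.$$
Call $(a_0,\dots,a_L)\in A^{L+1}$ *bad* if $a_1+\dots+a_L-a_0\notin D$.

Let $B$ be the intersection of $t$ independent copies of $N$. By Jensen's inequality and Step 1,
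$$\mathbb E|B|=\sum_{a\in A}\mathbb P(a\in N)^t\ge(\alpha/2)^t\,n .$$
By (1), each bad tuple lies in $B^{L+1}$ with probability at most $n^{-(L+1)}$. So the number $b$ of bad tuples in $B^{L+1}$ has expectation at most $1$.

Choose an outcome with $|B|-b\ge(\alpha/2)^tn-1$, and delete from $B$ one entry of each of these $b$ tuples. The remaining set $A'$ has the required size, and $LA'-A'\subseteq D$. ∎

## 3. Proof of Theorem 1

Apply Proposition 2 with $T=\Sigma(S)$, $\alpha=n^{-\delta}$ and $t=6L^2$. The assumption $n\ge4^m$ gives $n^{1/(2L)}\ge2^{t+1}$ and $n^{1/(3L)}\ge4^{L^2}$. Hence
$$|A'|\ge2^{-t}n^{1-1/(2L)}-1\ge n^{1-1/L}\ge n^{1-\varepsilon}.$$

Since $|T|/\alpha\le n^{2c}$, we have $K^L\le4^{L^2}n^{c/(3L)}$. Also $(L+1)/t\le1/(3L)$. Therefore
$$|LA'|\le|LA'-A'|\le n^{c(1+1/L)}\le|A'|^{c(L+1)/(L-1)}\le|A'|^{c(1+\varepsilon)},$$
where the last step uses $L-1\ge2/\varepsilon$.

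This one bound controls every $\ell\ge1$. The set $\ell A'$ lies in a translate of the sum of $\lceil\ell/L\rceil$ copies of $LA'$, so
$$|\ell A'|\le|LA'|^{\lceil\ell/L\rceil}\le|A'|^{c(1+\varepsilon)(1+(\ell-1)/L)}\le|A'|^{c(1+\varepsilon\ell)},$$
using $(1+\varepsilon)/L\le\varepsilon$. ∎

## 4. A by-product: one popular sum suffices

Theorem 1 is now proved. We add that the polynomial bound on $k$ extends to the energy hypothesis used in [7].

**Corollary 3.** *For $0<\varepsilon<1/2$ and $c>1$ there is $k_1=O(c\,\varepsilon^{-7})$ with the following property. Let $k\ge k_1$, and let $n$ be large in terms of $\varepsilon$ and $c$. If some $s\in G$ is the sum of at least $n^{k-c}$ tuples in $A^k$, then the conclusion of Theorem 1 holds. In particular, it holds if $E_k(A)\ge n^{2k-c}$.*

*Proof.* Take $L,m,\delta$ from Theorem 1 with $\varepsilon/3$ in place of $\varepsilon$. Put $k_0=Lm+1$, $r=\lceil2c/\delta\rceil$ and $k_1=rk_0$. By fixing surplus summands and changing $s$, we may assume that $k=k_1$.

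Split $k$ independent uniform elements of $A$ into $r$ blocks of size $k_0$. Let $\mu$ be the distribution of a block sum, and let
$$T=\{z:\mu(z)\ge n^{-c}/(2r)\}.$$
Then $|T|\le2rn^c<n^{c(1+\varepsilon/3)}$ for large $n$.

For a given block, the probability that the total is $s$ and this block's sum lies outside $T$ is at most $n^{-c}/(2r)$, as one sees by conditioning on the other blocks. So all $r$ block sums lie in $T$ with probability
$$\mu(T)^r\ge n^{-c}/2\ge n^{-2c}.$$
Hence $\mu(T)\ge n^{-\delta}$. Apply Theorem 1, with parameters $\varepsilon/3$ and $c(1+\varepsilon/3)$, to the set of $k_0$-tuples with sum in $T$. This suffices because
$$(1+\varepsilon/3)(1+\varepsilon\ell/3)\le1+\varepsilon\ell .$$

Finally, $E_k(A)$ is at most $n^k$ times the largest number of $k$-tuples with a common sum, which gives the last assertion. ∎
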